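\documentclass[a4paper, leqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\End}{\mathrm{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\db}{\overline\partial}

\begin{document}
\title{A direct proof of the product theorem for the Kuranishi spaces of K\"ahler manifolds with polystable Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(E,\db_E,\theta)$ be a Higgs bundle with a harmonic metric on a compact K\"ahler manifold $X$. Ono proved that the Kuranishi space of $(X,E,\theta)$ is the product of those of $(E,\theta)$ and $X$. We give a short proof by computing the obstruction map. One linear involution makes the differential of the deformation complex diagonal, and one induction then separates the variables in Kuranishi's equations. The proof works in every dimension, and the Kuranishi spaces may be singular or non-reduced.
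\end{abstract}

\section{Introduction}
Let $(X,\omega)$ be a compact K\"ahler manifold. A Higgs bundle $(E,\db_E,\theta)$ on $X$ consists of a holomorphic vector bundle and a holomorphic $\End E$-valued $1$-form $\theta$ with $\theta\wedge\theta=0$. A Hermitian metric $K$ on $E$ determines a Chern connection $\partial_K+\db_E$ and an adjoint $\theta^\dagger_K$. It is \textit{harmonic} if the connection $D:=\partial_K+\db_E+\theta+\theta_K^\dagger$ is flat. By Hitchin and Simpson \cite{Hi,S1,S2}, such a metric exists exactly when the Higgs bundle is polystable with vanishing rational Chern classes.

One can deform the manifold $X$, the Higgs bundle $(E,\theta)$, the flat bundle $(E,D)$, or the manifold and the Higgs bundle together. We write $Kur_X$, $Kur_{(E,\theta)}$, $Kur_{(E,D)}$ and $Kur_{(X,E,\theta)}$ for the four Kuranishi spaces. The last was constructed in \cite{O1}. The purpose of this paper is to give a simpler proof of the main theorem of Ono's paper \cite{O2}.

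\begin{theorem}[Theorem \ref{main}]\label{intro}
If a Higgs bundle $(E,\db_E,\theta)$ on a compact K\"ahler manifold $X$ has a harmonic metric, then there are isomorphisms of germs of analytic spaces
\begin{equation*}
(Kur_{(X,E,\theta)},0)\simeq(Kur_{(E,\theta)}\times Kur_X,0)\simeq(Kur_{(E,D)}\times Kur_X,0).
\end{equation*}
\end{theorem}

The proof in \cite{O2} joins the differential graded Lie algebra (DGLA) of $(X,E,\theta)$ to a product by a chain of four quasi-isomorphisms. Two come from the formality of harmonic bundles. For the other two, injectivity and surjectivity on cohomology are checked by Hodge theory and the $D'D''$-lemma. The conclusion is then drawn from the homotopy invariance theorem of Goldman and Millson \cite{GM2}.

Two related cases have been treated since. Kasuya and Purho \cite{KP} gave a short quasi-isomorphism argument for flat Hermitian bundles, deformed without Higgs fields. There the terms coupling $X$ to $E$ vanish on $\partial_K$-closed forms, which is no longer true for Higgs bundles. Cao \cite{C} studied $\mathrm{SL}_r(\mathbb C)$-Higgs bundles on curves, where $Kur_X$ is smooth, and showed that the obstruction map is quadratic and independent of the curve.

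We prove Theorem \ref{intro} by showing that, in suitable coordinates, the obstruction map of $(X,E,\theta)$ is
\begin{equation*}
(a,v)\longmapsto\big(H[a,a],\,\kappa_X(v)\big).
\end{equation*}
Here $a$ is a harmonic $\End E$-valued $1$-form, $H$ is the harmonic projection, and $\kappa_X$ is the obstruction map of $X$. The reason is that all terms coupling $X$ to $E$ in Kuranishi's recursion are exact for $D':=\partial_K+\theta_K^\dagger$, so $H$ kills them. We use no quasi-isomorphisms, no formality and no $D'D''$-lemma, and we need no new estimates. The inputs are Hodge theory with the K\"ahler identities, and the general fact that the Kuranishi space of a DGLA is well defined (Theorem \ref{indep}).

The ideas have the following sources. Keeping the higher terms of Kuranishi's series exact for a second differential is the method of Tian and Todorov \cite{Ti,To}; see also \cite{BK}. The quadratic equations for a fixed $X$ are due to Goldman--Millson and Simpson \cite{GM1,S2}. The $D'$-exactness of the coupling terms was observed in \cite{O2}, and we derive it in Lemma \ref{exact}. The work closest in method is \cite{C}: for curves, it uses the same exactness to compute the obstruction map, and the correction term in our involution appears there in degree one \cite[Section 2.1]{C}.

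\section{The Kuranishi space of a DGLA}\label{Kur}
In this section, we recall Kuranishi's construction \cite{Ku} in the form given in \cite{GM2,M}. Let $(M,[,],d)$ be a DGLA over $\mathbb C$ with finite-dimensional cohomology.

\begin{definition}
A splitting of $M$ is a linear map $\delta:M\to M$ of degree $-1$ such that $\delta^2=0$, $d\delta d=d$ and $\delta d\delta=\delta$. Its projection is $P:=1-d\delta-\delta d$.
\end{definition}

Thus $M=\im P\oplus\im d\oplus\im\delta$, and $\im P$ represents the cohomology. For $x\in P(M^1)$, we set
\begin{equation}\label{rec}
\xi_1:=x,\qquad \xi_n:=-\frac12\,\delta\sum_{i+j=n}[\xi_i,\xi_j]\quad(n\ge2),\qquad
\kappa(x):=\sum_{n\ge2}P\sum_{i+j=n}[\xi_i,\xi_j].
\end{equation}
The \textit{obstruction map} $\kappa$ is a formal power series on $P(M^1)$ with values in $P(M^2)$. When it converges, the ideal generated by its components defines a germ of analytic space $(\kappa^{-1}(0),0)$, the \textit{Kuranishi space} of $M$. (The recursion is written with $+\frac12$ in \cite{O2}. This only replaces $\kappa(x)$ by $\kappa(-x)$.) The germ does not depend on the splitting.

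\begin{theorem}[\cite{GM2,M}]\label{indep}
Let $M_1$ and $M_2$ be isomorphic DGLAs with finite-dimensional cohomology. Choose any splittings of them whose obstruction maps $\kappa_1$ and $\kappa_2$ converge. Then $(\kappa_1^{-1}(0),0)\simeq(\kappa_2^{-1}(0),0)$.
\end{theorem}

This is the usual uniqueness of the semi-universal base. For any splitting, the complete local ring defined by $\kappa$ is a hull of the deformation functor of the DGLA \cite[Theorem 4.7]{M}. Hulls are unique up to isomorphism \cite[Proposition 2.9]{Sc}, and analytic germs with isomorphic complete local rings are isomorphic \cite[Corollary 1.6]{A}.

\section{Deformation of holomorphic-Higgs pairs}
In this section, we define the four Kuranishi spaces as in \cite{O1,O2}. Let
\begin{equation*}
\mathcal A:=A^*(\End E),\qquad \mathcal T:=A^{0,*}(TX).
\end{equation*}
We give $\mathcal A$ the graded commutator and $\mathcal T$ the Schouten--Nijenhuis bracket. Fix a Hermitian metric $K$, with Chern curvature $F$. The operators
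\begin{equation*}
D':=\partial_K+[\theta_K^\dagger,\,\cdot\,],\qquad D'':=\db_{\End E}+[\theta,\,\cdot\,],\qquad D=D'+D''
\end{equation*}
are derivations of $\mathcal A$. For $\phi\in\mathcal T^i$, the contraction $\phi\lrcorner$ is the derivation of $\mathcal A$ of degree $i-1$ determined by $(\alpha\otimes w)\lrcorner A=\alpha\wedge\iota_wA$. We put
\begin{equation*}
\{\partial_K,\phi\lrcorner\}A:=\partial_K(\phi\lrcorner A)+(-1)^i\phi\lrcorner\partial_KA.
\end{equation*}

The simultaneous deformations of $X$ and $(E,\theta)$ are governed by a DGLA $(L,[,]_L,d_L)$ with underlying graded vector space $\mathcal A\oplus\mathcal T$ \cite[Theorems 3.1 and 3.6]{O1}. Its differential is
\begin{equation}\label{dL}
d_L(A,\phi)=(D''A+b\phi,\ \db_{TX}\phi),\qquad
b\phi:=(-1)^i\phi\lrcorner F+\{\partial_K,\phi\lrcorner\}\theta\quad(\phi\in\mathcal T^i).
\end{equation}
We need the bracket only for two elements of degree one, where it is
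\begin{equation}\label{brL}
[(A,\phi),(B,\psi)]_L=\big(-[A,B]-\{\partial_K,\phi\lrcorner\}B-\{\partial_K,\psi\lrcorner\}A,\ [\phi,\psi]\big).
\end{equation}

Suppose that $K$ is harmonic. Each of the DGLAs
\begin{equation*}
(\mathcal T,\db_{TX}),\qquad(\mathcal A,D''),\qquad(\mathcal A,D),\qquad(L,d_L)
\end{equation*}
is an elliptic complex. It therefore has the \textit{Hodge splitting} $d^*G_d$, where $G_d$ is the Green operator, and the corresponding obstruction map converges \cite{Ku,GM2,O1}. The resulting Kuranishi spaces are $Kur_X$, $Kur_{(E,\theta)}$, $Kur_{(E,D)}$ and $Kur_{(X,E,\theta)}$. We write $h_X$, $H_X$ and $\kappa_X$ for the Hodge splitting of $\mathcal T$, its projection and its obstruction map.

\section{Harmonic bundles}
In this section, we record what we need from the K\"ahler identities. For the rest of the paper, $K$ is harmonic. Then $\End E$ is a harmonic bundle, and on $\mathcal A$ we have
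\begin{equation*}
(D')^2=0,\qquad (D'')^*=-\sqrt{-1}\,[\Lambda_\omega,D'],\qquad\Delta'=\Delta'',
\end{equation*}
where $\Delta'$ and $\Delta''$ are the Laplacians of $D'$ and $D''$ (\cite[Lemma 3.1]{S1}, \cite[Section 2]{S2}). Let $\mathbb H$, $H$ and $G$ be the kernel, the harmonic projection and the Green operator of this common Laplacian. Let $h:=(D'')^*G$ be the Hodge splitting of $(\mathcal A,D'')$. Hodge theory gives
\begin{equation}\label{hodge}
D''h+hD''=1-H,\qquad HD'=HD''=hH=0,\qquad\ker D'=\mathbb H\oplus\im D'.
\end{equation}

\begin{lemma}\label{h}
We have $h(\ker D')\subset\im D'$. Moreover, $h$ is also a splitting of $(\mathcal A,D)$, with the same projection $H$.
\end{lemma}
\begin{proof}
Since $(D')^2=0$, the operator $[\Lambda_\omega,D']$ anticommutes with $D'$. As $G$ commutes with $D'$, we get $hD'=-D'h$. The first claim now follows from $\ker D'=\mathbb H\oplus\im D'$ and $hH=0$. We also get $Dh+hD=D''h+hD''=1-H$. Since $D^2=h^2=0$, this gives $DhD=(1-H)D=D$ and $hDh=h(1-H)=h$.
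\end{proof}

We write $A\equiv B$ when $A-B\in\im D'$. Since $D'$ is a derivation,
\begin{equation}\label{ideal}
[\ker D',\ker D']\subset\ker D',\qquad[\ker D',\im D']\subset\im D'.
\end{equation}

\section{Structure of the Kuranishi space}
In this section, we prove the following form of Theorem \ref{intro}. Let $Q\subset\mathbb H^1$ be the analytic subspace defined by the quadratic equations $H[a,a]=0$.

\begin{theorem}\label{main}
For a Higgs bundle with a harmonic metric on a compact K\"ahler manifold $X$, there are isomorphisms of germs of analytic spaces
\begin{gather*}
(Kur_{(X,E,\theta)},0)\simeq(Q\times Kur_X,0),\\
(Kur_{(E,\theta)},0)\simeq(Q,0)\simeq(Kur_{(E,D)},0).
\end{gather*}
\end{theorem}

The next definition lets us treat the three spaces at once.

\begin{definition}\label{almost}
A DGLA structure $([,]_0,d_0)$ on $\mathcal A\oplus\mathcal T$ is an almost product if
\begin{itemize}
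\item[(i)] $d_0$ is $D''\oplus\db_{TX}$ or $D\oplus\db_{TX}$;
\item[(ii)] for $(A,\phi)$ and $(B,\psi)$ of degree one with $D'A=D'B=0$, we have
\begin{equation*}
[(A,\phi),(B,\psi)]_0=(C,[\phi,\psi])\quad\text{with}\quad C\equiv[A,B].
\end{equation*}
\end{itemize}
\end{definition}

\subsection{The DGLA}
We first show that $L$ is isomorphic to an almost product.

\begin{lemma}\label{exact}
For $\phi\in\mathcal T^i$, we have $b\phi=D'(\phi\lrcorner\theta)$. If $D'A=0$, then $\{\partial_K,\phi\lrcorner\}A=D'(\phi\lrcorner A)$.
\end{lemma}
\begin{proof}
The form $\theta^\dagger_K$ has type $(0,1)$, so $\phi\lrcorner\theta_K^\dagger=0$ and $\phi\lrcorner[\theta_K^\dagger,A]=(-1)^{i-1}[\theta_K^\dagger,\phi\lrcorner A]$. Hence, for every $A\in\mathcal A$,
\begin{equation*}
\{\partial_K,\phi\lrcorner\}A=D'(\phi\lrcorner A)+(-1)^i\phi\lrcorner D'A.
\end{equation*}
This gives the second claim. The $(2,0)$- and $(1,1)$-parts of the flatness equation on $E$ are $\partial_K\theta=0$ and $F+[\theta_K^\dagger,\theta]=0$. Thus $D'\theta=-F$, and taking $A=\theta$ gives the first claim.
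\end{proof}

\begin{proposition}\label{inv}
The linear involution
\begin{equation*}
u(A,\phi):=(-A-hb\phi,\ \phi)
\end{equation*}
of $\mathcal A\oplus\mathcal T$ carries $L$ to an almost product.
\end{proposition}
\begin{proof}
The map $u$ preserves degrees and $u^2=1$. So $d_0:=ud_Lu$ and $[x,y]_0:=u[ux,uy]_L$ define a DGLA isomorphic to $L$. We check the two conditions.

(i) The identity $d_L^2=0$ gives $D''b=-b\db_{TX}$, and Lemma \ref{exact} gives $Hb=0$. By (\ref{hodge}), $b-D''hb=hD''b=-hb\db_{TX}$. Therefore
\begin{equation*}
d_Lu(A,\phi)=(-D''A-hb\db_{TX}\phi,\ \db_{TX}\phi)=u(D''A,\db_{TX}\phi).
\end{equation*}

(ii) By Lemmas \ref{exact} and \ref{h}, $hb$ takes values in $\im D'$. So $u$ fixes the second component and, modulo $\im D'$, changes the sign of the first. Let $(A,\phi)$ and $(B,\psi)$ be as in Definition \ref{almost}(ii). Their images under $u$ are $(A',\phi)$ and $(B',\psi)$, where $A'\equiv-A$ and $B'\equiv-B$ are $D'$-closed. By (\ref{brL}), Lemma \ref{exact} and (\ref{ideal}),
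\begin{equation*}
[(A',\phi),(B',\psi)]_L=(C',[\phi,\psi])\quad\text{with}\quad C'\equiv-[A',B']\equiv-[A,B].
\end{equation*}
Applying $u$ once more gives (ii).
\end{proof}

\subsection{The obstruction map}
By Lemma \ref{h}, every almost product has the splitting $h\oplus h_X$, with projection $H\oplus H_X$.

\begin{proposition}\label{obs}
With this splitting, every almost product has the obstruction map
\begin{equation*}
\kappa(a,v)=\big(H[a,a],\ \kappa_X(v)\big),\qquad a\in\mathbb H^1,\quad v\in H_X(\mathcal T^1).
\end{equation*}
In particular, $\kappa$ converges.
\end{proposition}
\begin{proof}
In the recursion (\ref{rec}), write
\begin{equation*}
\xi_n=(A_n,\phi_n),\qquad\sum_{i+j=n}[\xi_i,\xi_j]_0=(R_n,\rho_n).
\end{equation*}
The form $A_1=a$ is $D'$-closed. We show by induction that $A_n\in\im D'$ for $n\ge2$. Let $n\ge2$, and assume that $A_m\in\im D'$ for $2\le m<n$. Then $A_1,\dots,A_{n-1}$ are $D'$-closed, so Definition \ref{almost}(ii) and (\ref{ideal}) give
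\begin{equation}\label{terms}
\rho_n=\sum_{i+j=n}[\phi_i,\phi_j],\qquad
R_n\equiv\sum_{i+j=n}[A_i,A_j]\equiv
\begin{cases}
[a,a]&(n=2),\\
0&(n\ge3).
\end{cases}
\end{equation}
In both cases $D'R_n=0$. Hence $A_n=-\frac12hR_n\in\im D'$ by Lemma \ref{h}, and the induction is complete.

Thus (\ref{terms}) holds for all $n\ge2$. Since $HD'=0$, we get $\sum_nHR_n=H[a,a]$. The equations $\phi_1=v$ and $\phi_n=-\frac12h_X\rho_n$ are the recursion (\ref{rec}) for $\mathcal T$, so $\sum_nH_X\rho_n=\kappa_X(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{inv} and \ref{obs}, $L$ is isomorphic to a DGLA with obstruction map $(H[a,a],\kappa_X(v))$. The components of this map generate the ideal of $Q\times Kur_X$. Theorem \ref{indep} gives the first isomorphism.

The direct sums of DGLAs $(\mathcal A,D'')\oplus\mathcal T$ and $(\mathcal A,D)\oplus\mathcal T$ are almost products. Apply Proposition \ref{obs} to them with $v=0$. It shows that both $(\mathcal A,D'')$ and $(\mathcal A,D)$ have the obstruction map $H[a,a]$ for the splitting $h$. Theorem \ref{indep} gives the other two isomorphisms.
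\end{proof}

We also recover the application to curves in \cite{O2}.

\begin{corollary}
If $X$ is a compact Riemann surface of genus $g\ge2$ and $(E,\db_E,\theta)$ is stable of rank $r$ and degree $0$, then $(Kur_{(X,E,\theta)},0)$ is smooth of dimension $g(2r^2+3)-2r^2-1$.
\end{corollary}
\begin{proof}
Stability gives $\mathbb H^0=\mathbb C\,\mathrm{Id}_E$, and duality gives $\mathbb H^2=\mathbb C\,\omega\,\mathrm{Id}_E$. Since $[a,a]$ is trace-free, $H[a,a]=0$ and $Q=\mathbb H^1$. By Lemma \ref{h}, $\mathbb H$ computes the cohomology of the flat bundle $\End E$, whose Euler characteristic is $r^2(2-2g)$. Hence $\dim Q=2+r^2(2g-2)$. The germ of $Kur_X$ is smooth of dimension $3g-3$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
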